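\documentclass[11pt]{article}
\usepackage[left=2.7cm,right=2.7cm,top=2.2cm,bottom=2.2cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bw}{\bar{w}}
\newcommand{\hw}{\hat{w}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Stochastic Sewing with Jumps by Young's Method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the stochastic sewing lemma of Allan and Pieper, which allows several controls with arbitrary jumps. Following Young, we delete points from a given partition, but we delete a quarter of them at a time, so that the centred errors in each round are martingale differences. This removes the need for dyadic partitions, control midpoints and allocation. The same argument yields the uniform estimate and the c\`adl\`ag version of the limit.
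\end{abstract}

\tableofcontents

\section{Introduction}

A sewing lemma asserts that the Riemann sums $\sum_{[u,v]\in\cP}\Xi_{u,v}$ converge when the defect $\delta\Xi_{s,u,t}=\Xi_{s,t}-\Xi_{s,u}-\Xi_{u,t}$ is sufficiently small. The principle goes back to Young \cite{Young}, who estimated such sums by deleting the points of $\cP$ one by one, and it owes its abstract form to Gubinelli \cite{Gubinelli} and to Feyel and de La Pradelle \cite{FdLP}. Young's argument involves only finitely many times, so jumps cause it little trouble. Friz and Zhang \cite{FZ} used it to prove sewing lemmas with discontinuous controls.

L\^e \cite{Le20} discovered that, for adapted random $\Xi$, martingale cancellation permits much larger defects. To exploit this he worked with dyadic partitions, and reached general partitions through an allocation argument of Yaskov \cite{Yaskov}. The same scheme underlies the mixed moment version of Friz, Hocquet and L\^e \cite{FHL} and the version for one continuous control in L\^e \cite{Le23}. In the H\"older setting, allocation can be skipped if one assumes that the Riemann sums converge, as in the lecture notes of Butkovsky \cite{Butkovsky}.

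Allan and Pieper \cite[Theorem~3.2]{AP} brought these two developments together in a stochastic sewing lemma with finitely many controls, none of which need be continuous. It is the foundation of their theory of rough stochastic differential equations with jumps, and has since been applied by, among others, Dause, Friz and Pieper \cite{DFP}. Their proof \cite[Section~7]{AP} first replaces the controls by ones which are continuous from the inside. It then builds a tree of partitions by bisecting with respect to each control in turn (the \emph{alternating midpoints}), and allocates the points of an arbitrary partition to this tree, with a separate family of error terms for jumps at the nodes. A variant is indicated in \cite[Remark~A.2]{AP}, which also rests on alternating midpoints. We know of no other proof of the full statement.

The purpose of this paper is to prove that theorem without any of these constructions, by returning to Young's argument. If points are deleted one at a time, the resulting defects live on overlapping intervals and do not form a martingale difference sequence. We therefore delete many at once. Among $n$ interior points, the odd-numbered ones have non-overlapping neighbourhoods, and by Markov's inequality at least half of these carry only an $O(1/n)$ share of \emph{every} control. One application of the Burkholder--Davis--Gundy (BDG) inequality shows that deleting them costs $O(n^{-\eta})$ for some $\eta>0$. At most $3n/4$ points remain, so the costs of successive rounds are dominated by a geometric series.

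This simultaneous deletion (Lemmas~\ref{lem:select} and~\ref{lem:max}) is our contribution. It resembles a familiar device from computational geometry, used for instance by Kirkpatrick \cite{Kirkpatrick}, of repeatedly deleting a fixed proportion of non-adjacent vertices. The other ingredients are known. Dividing controls by their total mass before adding them is customary in Young integration; see, e.g., Lyons, Caruana and L\'evy \cite[Chapter~1]{LCL}. Lemma~\ref{lem:BDG} is the form of the BDG inequality used in \cite{Le20,Le23,AP}, and the passage from a maximal inequality to convergence follows the pattern of \cite[Section~2]{FZ} and \cite{AP}. We prove all of these steps, taking for granted only the classical BDG inequality and elementary properties of the norms.

Section~\ref{sec:prelim} fixes notation, Section~\ref{sec:statement} states the sewing lemma, and Section~\ref{sec:proof} proves it. Appendix~\ref{sec:uniform}, which is not needed for that proof, applies the same method to the companion result \cite[Theorem~3.4]{AP} on sample paths. For the applications to rough stochastic equations, which we do not revisit, see \cite{AP}.

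\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Fix $T>0$ and let $\Delta=\{(s,t):0\le s\le t\le T\}$. A \emph{control} is a map $w\colon\Delta\to[0,\infty)$ with $w(s,u)+w(u,t)\le w(s,t)$ for $s\le u\le t$. Thus $w$ vanishes on the diagonal and is monotone under inclusion of intervals. For $s<t$ we put
\[
w(s,t-)=\sup_{s\le u<t}w(s,u),\qquad w(s+,t)=\sup_{s<u\le t}w(u,t),
\]
and for $s=t$ both are zero. We call $w$ \emph{left-continuous in its second argument} if $w(s,t-)=w(s,t)$ on $\Delta$, and \emph{right-continuous in its first argument} if $w(s+,t)=w(s,t)$ on $\Delta$.

A \emph{partition} of $[s,t]$ is a finite set $\cP\subset[s,t]$ containing $s$ and $t$. The notation $[u,v]\in\cP$ means that $u<v$ are consecutive points of $\cP$, and $|\cP|$ is the largest such $v-u$. A quantity $F(\cP)\ge0$ tends to zero in the \emph{refinement} (RRS) sense if, for each $\epsilon>0$, there is a partition $\cQ$ with $F(\cP)<\epsilon$ for all $\cP\supseteq\cQ$. It tends to zero in the \emph{mesh} (MRS) sense if $F(\cP)\to0$ as $|\cP|\to0$.

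For a two-parameter process $\Xi$ we set
\[
\delta\Xi_{s,u,t}=\Xi_{s,t}-\Xi_{s,u}-\Xi_{u,t},\qquad S(\cP)=\sum_{[u,v]\in\cP}\Xi_{u,v},
\]
and for a one-parameter process $\cI$ we set $\delta\cI_{s,t}=\cI_t-\cI_s$.

\subsection{Mixed moment norms}

We work on a filtered probability space $(\Omega,\cF,(\cF_t)_{t\in[0,T]},\P)$, without the usual conditions, and abbreviate $\E_s=\E[\,\cdot\,|\,\cF_s]$. Processes take values in a fixed finite-dimensional Banach space $(E,|\cdot|)$. For $1\le q<\infty$ and $q\le r\le\infty$, let
\[
\|Y\|_{q,r,s}=\big\|\E_s[|Y|^q]^{1/q}\big\|_{L^r}.
\]
The random variables for which this is finite form a Banach space $L^{q,r}_s$; see \cite[Section~2]{FHL}. (The triangle inequality is Minkowski's inequality applied twice, and absolutely convergent series converge by monotone convergence.) By the conditional Jensen inequality, for $s\le t$,
\begin{equation}\label{eq:norms}
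\|Y\|_{L^q}\le\|Y\|_{q,r,s}\le\|Y\|_{q,r,t}\le\|Y\|_{L^r},\qquad
\|\E_sY\|_{L^r}\le\|Y\|_{q,r,s}.
\end{equation}

The BDG inequality states that, for $q\in[2,\infty)$ and any $E$-valued martingale differences $Y_1,\dots,Y_\ell$,
\begin{equation}\label{eq:BDG}
\E\bigg[\max_{m\le\ell}\Big|\sum_{k\le m}Y_k\Big|^q\bigg]\le c^q\,\E\bigg[\Big(\sum_{k\le\ell}|Y_k|^2\Big)^{q/2}\bigg].
\end{equation}
For a Euclidean norm, $c$ depends only on $q$ \cite{Burkholder}, and the general case follows by equivalence of norms. As in \cite{AP}, the fixed space $E$ is not listed among the parameters of our constants; see Remark~\ref{rem:E}.

\section{The sewing lemma for discontinuous controls}\label{sec:statement}

\subsection{The stochastic sewing lemma}

\begin{theorem}[Allan and Pieper {\cite[Theorem~3.2]{AP}}]\label{thm:main}
Let $q\in[2,\infty)$ and $r\in[q,\infty]$. For each $(s,t)\in\Delta$, let $\Xi_{s,t}$ be an $\cF_t$-measurable random variable in $E$. Assume that, whenever $0\le s\le u\le t\le T$,
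\begin{align}
\|\E_s\delta\Xi_{s,u,t}\|_{L^r}&\le\sum_{i=1}^N w_{1,i}(s,u)^{\alpha_{1,i}}w_{2,i}(u,t)^{\alpha_{2,i}},\label{eq:H1}\\
\|\delta\Xi_{s,u,t}\|_{q,r,s}&\le\sum_{j=1}^M\bw_{1,j}(s,u)^{\beta_{1,j}}\bw_{2,j}(u,t)^{\beta_{2,j}},\label{eq:H2}
\end{align}
where $w_{1,i},w_{2,i},\bw_{1,j},\bw_{2,j}$ are controls, all exponents are positive, and
\[
\alpha:=\min_i(\alpha_{1,i}+\alpha_{2,i})>1,\qquad\beta:=\min_j(\beta_{1,j}+\beta_{2,j})>\tfrac12.
\]
Define
\[
A(s,t)=\sum_{i=1}^N w_{1,i}(s,t-)^{\alpha_{1,i}}w_{2,i}(s+,t)^{\alpha_{2,i}},\qquad
B(s,t)=\sum_{j=1}^M\bw_{1,j}(s,t-)^{\beta_{1,j}}\bw_{2,j}(s+,t)^{\beta_{2,j}}.
\]
Then the following hold, with a constant $C=C(q,N,M,\alpha,\beta)$.
\begin{enumerate}[(i)]
\item There is an adapted process $\cI$ with $\cI_0=0$ such that, for all $(s,t)\in\Delta$,
\begin{equation}\label{eq:conclusion}
\begin{split}
\|\E_s[\delta\cI_{s,t}-\Xi_{s,t}]\|_{L^r}&\le CA(s,t),\\
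\|\delta\cI_{s,t}-\Xi_{s,t}\|_{q,r,s}&\le C\big(A(s,t)+B(s,t)\big).
\end{split}
\end{equation}
Every adapted process which starts at zero and satisfies \eqref{eq:conclusion}, with any finite constant, is a modification of $\cI$.
\item For all $s<t$, we have $\|\delta\cI_{s,t}-S(\cP)\|_{q,r,s}\to0$ in the RRS sense over partitions $\cP$ of $[s,t]$.
\item Suppose that, for each $j$, either $\bw_{1,j}$ is left-continuous in its second argument or $\bw_{2,j}$ is right-continuous in its first. Then the convergence in (ii) holds in the MRS sense as well.
\end{enumerate}
\end{theorem}

In \cite{AP}, the continuity hypothesis in (iii) is also imposed on the pairs $(w_{1,i},w_{2,i})$. We will not need this. Note that $\Xi$ itself is not assumed integrable. Since \eqref{eq:H2} gives $\Xi_{s,s}=-\delta\Xi_{s,s,s}=0$ almost surely, we take $\Xi_{s,s}$ to be identically zero.

\begin{remark}\label{rem:E}
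The space $E$ enters $C$ only through the constant in \eqref{eq:BDG}, and for non-Euclidean norms some such dependence is unavoidable. Take $E=\ell^1_d$ with basis $(e_k)$, $T=d\ge2$, independent symmetric signs $\xi_k$, and $\cF_t=\sigma(\xi_k:k\le t)$. Let $w(s,t)=\lfloor t\rfloor-\lfloor s\rfloor$, and let $\Xi_{s,t}$ equal $\xi_{\lfloor t\rfloor}e_{\lfloor t\rfloor}$ if $w(s,t)=1$, and zero otherwise. Then $\E_s\delta\Xi_{s,u,t}=0$ and $|\delta\Xi_{s,u,t}|\le2w(s,u)^{1/3}w(u,t)^{1/3}$, whereas $|\cI_d-\Xi_{0,d}|=d$. Hence $C\ge d^{1/3}/2$.
\end{remark}

\subsection{The uniform estimate}

For a partition $\cP$ of a subinterval of $[0,T]$, and $x\in[0,T]$, let $S_x(\cP)=\sum_{[u,v]\in\cP}\Xi_{u\wedge x,v\wedge x}$. The following is \cite[Theorem~3.4]{AP}, with the unspecified rate $2^{-\eta h}$ there taken to be $2^{-h}$. It is proved in Appendix~\ref{sec:uniform}.

\begin{theorem}\label{thm:uniform}
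In the setting of Theorem~\ref{thm:main}, let the filtration be complete, and let $t\mapsto\Xi_{s,t}$ be almost surely c\`adl\`ag for each $s$. Assume also that, whenever $s\le u\le t$,
\begin{equation}\label{eq:H3}
\Big\|\sup_{x\in[u,t]}|\delta\Xi_{s,u,x}|\Big\|_{q,r,s}\le\sum_{m=1}^K\hw_{1,m}(s,u)^{\gamma_{1,m}}\hw_{2,m}(u,t)^{\gamma_{2,m}},
\end{equation}
for controls $\hw_{1,m},\hw_{2,m}$ and positive exponents with $\gamma:=\min_m(\gamma_{1,m}+\gamma_{2,m})>1/q$. Put $D(s,t)=\sum_m\hw_{1,m}(s,t-)^{\gamma_{1,m}}\hw_{2,m}(s+,t)^{\gamma_{2,m}}$. Then $\cI$ has a c\`adl\`ag version $\widetilde\cI$, and there are partitions $\{0,T\}=\cP^0\subseteq\cP^1\subseteq\cdots$ with $|\cP^h|\to0$ such that, for all $h\ge0$,
\[
\Big\|\sup_{x\in[0,T]}|\widetilde\cI_x-S_x(\cP^h)|\Big\|_{q,r,0}\le C\,2^{-h}\,(A+B+D)(0,T),
\]
where $C=C(q,N,M,K,\alpha,\beta,\gamma)$.
\end{theorem}

\section{Proof of the stochastic sewing lemma}\label{sec:proof}

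The main step is Lemma~\ref{lem:max}, which establishes \eqref{eq:conclusion} with an arbitrary Riemann sum in place of $\delta\cI_{s,t}$. We begin with the standard estimate for adapted sums.

\begin{lemma}\label{lem:BDG}
Let $s\le u_1\le v_1\le u_2\le\dots\le u_\ell\le v_\ell\le T$, and let $Z_k\in L^q$ be $\cF_{v_k}$-measurable. Then, with $c$ as in \eqref{eq:BDG},
\[
\bigg\|\max_{m\le\ell}\Big|\sum_{k\le m}Z_k\Big|\bigg\|_{q,r,s}\le\sum_k\|\E_{u_k}Z_k\|_{L^r}+2c\Big(\sum_k\|Z_k\|_{q,r,u_k}^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Put $Y_k=Z_k-\E_{u_k}Z_k$. For every $G\in\cF_s$, the variables $\mathbf 1_GY_k$ are martingale differences for $(\cF_{v_k})_k$, so \eqref{eq:BDG} holds with $\E_s$ in place of $\E$. By the triangle inequality in $L^{q/2,r/2}_s$,
\[
\bigg\|\max_{m\le\ell}\Big|\sum_{k\le m}Y_k\Big|\bigg\|_{q,r,s}\le c\,\Big\|\sum_k|Y_k|^2\Big\|_{q/2,r/2,s}^{1/2}\le c\Big(\sum_k\|Y_k\|_{q,r,s}^2\Big)^{1/2}.
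\]
Finally, \eqref{eq:norms} gives $\|Y_k\|_{q,r,s}\le2\|Z_k\|_{q,r,u_k}$ and $\|\E_{u_k}Z_k\|_{q,r,s}\le\|\E_{u_k}Z_k\|_{L^r}$.
\end{proof}

The next lemma chooses the points to be deleted.

\begin{lemma}\label{lem:select}
Let $J$ pairs of controls be given, let $s=t_0<\dots<t_{n+1}=t$ with $n\ge1$, and put $\ell=\lceil n/4\rceil$. There is a set $\Lambda\subseteq\{1,\dots,n\}$ of $\ell$ odd indices such that
\[
w_1(t_{k-1},t_k)^a\,w_2(t_k,t_{k+1})^b\le\Big(\frac{2J}{\ell}\Big)^{\theta}w_1(s,t-)^a\,w_2(s+,t)^b
\]
for every $k\in\Lambda$, each given pair $(w_1,w_2)$, and all $a,b,\theta>0$ with $\theta\le a+b$.
\end{lemma}

\begin{proof}
For odd $k\le n$ define, with $0/0=0$,
\[
p_k=\sum_{(w_1,w_2)}\bigg(\frac{w_1(t_{k-1},t_k)}{w_1(s,t-)}+\frac{w_2(t_k,t_{k+1})}{w_2(s+,t)}\bigg).
\]
The intervals $[t_{k-1},t_k]$ are disjoint subsets of $[s,t)$, and the intervals $[t_k,t_{k+1}]$ are disjoint subsets of $(s,t]$. Superadditivity therefore gives $\sum_kp_k\le2J$, so at most $\ell-1$ indices have $p_k>2J/\ell$. As there are $\lceil n/2\rceil\ge2\ell-1$ odd indices, we can choose $\ell$ of them with $p_k\le2J/\ell$. For these, each ratio in $p_k$ is at most $y:=\min\{1,2J/\ell\}$, and $y^{a+b}\le y^\theta\le(2J/\ell)^\theta$.
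\end{proof}

\begin{lemma}\label{lem:max}
Under the hypotheses of Theorem~\ref{thm:main}, there is $C=C(q,N,M,\alpha,\beta)$ such that every partition $\cP$ of every interval $[s,t]$ satisfies
\[
\|\E_s[S(\cP)-\Xi_{s,t}]\|_{L^r}\le CA(s,t),\qquad\|S(\cP)-\Xi_{s,t}\|_{q,r,s}\le C\big(A(s,t)+B(s,t)\big).
\]
\end{lemma}

\begin{proof}
Write $A=A(s,t)$, $B=B(s,t)$ and $L=2(N+M)$. Let $\cP=\{t_0<\dots<t_{n+1}\}$, where we may assume $n\ge1$. Take $\ell$ and $\Lambda$ from Lemma~\ref{lem:select}, applied to the $N+M$ pairs of controls in \eqref{eq:H1} and \eqref{eq:H2}. For $k\in\Lambda$, the defect $Z_k=\delta\Xi_{t_{k-1},t_k,t_{k+1}}$ then satisfies
\[
\|\E_{t_{k-1}}Z_k\|_{L^r}\le(L/\ell)^\alpha A,\qquad\|Z_k\|_{q,r,t_{k-1}}\le(L/\ell)^\beta B.
\]
Let $\cP'=\cP\setminus\{t_k:k\in\Lambda\}$. Since the indices in $\Lambda$ are odd, the intervals $[t_{k-1},t_{k+1}]$ do not overlap. Hence $S(\cP')-S(\cP)=\sum_{k\in\Lambda}Z_k$, and the tower property and Lemma~\ref{lem:BDG} give, respectively,
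\begin{equation}\label{eq:round}
\begin{split}
\|\E_s[S(\cP')-S(\cP)]\|_{L^r}&\le L^\alpha\ell^{1-\alpha}A,\\
\|S(\cP')-S(\cP)\|_{q,r,s}&\le L^\alpha\ell^{1-\alpha}A+2cL^\beta\ell^{1/2-\beta}B.
\end{split}
\end{equation}

Repeat this until only $\{s,t\}$ is left, whose Riemann sum is $\Xi_{s,t}$. Number the rounds $h=0,1,\dots$ backwards from the last. Each round retains at most three quarters of the interior points, so round $h$ starts with at least $(4/3)^h$ of them, and deletes $\ell_h\ge\frac14(4/3)^h$. Thus, for any $\eta>0$,
\begin{equation}\label{eq:geometric}
\sum_h\ell_h^{-\eta}\le\frac{4^\eta}{1-(3/4)^\eta}.
\end{equation}
Summing \eqref{eq:round} over the rounds, with $\eta=\alpha-1$ and $\eta=\beta-\frac12$, proves both bounds.
\end{proof}

To deduce convergence we use the following deterministic fact, in the spirit of \cite[Section~2]{FZ}.

\begin{lemma}\label{lem:fine}
Over partitions $\cP$ of any interval $[s,t]$, we have, in the RRS sense,
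\[
\cE(\cP):=\sum_{[u,v]\in\cP}A(u,v)+\Big(\sum_{[u,v]\in\cP}B(u,v)^2\Big)^{1/2}\longrightarrow0.
\]
\end{lemma}

\begin{proof}
Bounding $B^2$ by $M$ times the sum of the squares of its terms, and taking common refinements, it suffices to show that
\begin{equation}\label{eq:fine}
\sum_{[u,v]\in\cP}w_1(u,v-)^a\,w_2(u+,v)^b\longrightarrow0\qquad\text{(RRS)}
\end{equation}
for any controls $w_1,w_2$ and any $a,b>0$ with $a+b>1$.

The function $\phi(x)=w_1(0,x)+w_2(0,x)$ is non-decreasing, and $\phi(v)-\phi(u)$ dominates both $w_1(u,v)$ and $w_2(u,v)$. Given $\epsilon>0$, the level sets of $\lfloor\phi/\epsilon\rfloor$ divide $[s,t]$ into finitely many intervals, some possibly single points. On each open gap between consecutive endpoints of these intervals, $\phi$ oscillates by at most $\epsilon$. Let $\cQ$ consist of the endpoints together with one point from each gap.

If $\cP\supseteq\cQ$ and $[u,v]\in\cP$, then $[u,v)$ or $(u,v]$ lies within a gap, and so $w_1(u,v-)\le\epsilon$ or $w_2(u+,v)\le\epsilon$. With $\lambda=\min\{a,b,a+b-1\}>0$, the sum in \eqref{eq:fine} is therefore at most
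\[
\epsilon^\lambda\sum_{[u,v]\in\cP}\big(\phi(v)-\phi(u)\big)^{a+b-\lambda}\le\epsilon^\lambda\phi(T)^{a+b-\lambda}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\cP$ be a partition of $[s,t]$. Suppose that, for each $[u,v]\in\cP$, we have an $\cF_v$-measurable $Z_{u,v}$ with $\|\E_uZ_{u,v}\|_{L^r}\le CA(u,v)$ and $\|Z_{u,v}\|_{q,r,u}\le C(A+B)(u,v)$. Then Lemma~\ref{lem:BDG} gives
\begin{equation}\label{eq:sum}
\Big\|\sum_{[u,v]\in\cP}Z_{u,v}\Big\|_{q,r,s}\le(1+2c)\,C\,\cE(\cP).
\end{equation}

\emph{Step 1. (Existence and RRS convergence)}
For $\cP'\supseteq\cP$, Lemma~\ref{lem:max} allows us to take $Z_{u,v}=S(\cP'\cap[u,v])-\Xi_{u,v}$ in \eqref{eq:sum}, so that
\[
\|S(\cP')-S(\cP)\|_{q,r,s}\le(1+2c)\,C\,\cE(\cP).
\]
By Lemma~\ref{lem:fine}, the net $S(\cP)-\Xi_{s,t}$, directed by refinement, is Cauchy in $L^{q,r}_s$. Denote its limit by $I_{s,t}-\Xi_{s,t}$, and put $I_{s,s}=0$. The convergence also holds in $L^q$, so we may take $I_{s,t}$ to be $\cF_t$-measurable. For $s<u<t$, passing to the limit in $S(\cP)=S(\cP\cap[s,u])+S(\cP\cap[u,t])$ over partitions containing $u$ gives $I_{s,t}=I_{s,u}+I_{u,t}$ almost surely. Thus $\cI_t:=I_{0,t}$ is adapted and satisfies (ii). By \eqref{eq:norms}, both bounds of Lemma~\ref{lem:max} pass to the limit, which is \eqref{eq:conclusion}.

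\emph{Step 2. (Uniqueness)}
If $\cI$ is any adapted process satisfying \eqref{eq:conclusion} with some constant $C$, we may take $Z_{u,v}=\delta\cI_{u,v}-\Xi_{u,v}$ in \eqref{eq:sum}, and obtain
\begin{equation}\label{eq:rate}
\|\delta\cI_{s,t}-S(\cP)\|_{q,r,s}\le(1+2c)\,C\,\cE(\cP).
\end{equation}
By Lemma~\ref{lem:fine}, this forces $\cI_t-\cI_0=I_{0,t}$ almost surely.

\emph{Step 3. (MRS convergence)}
Fix $\tau\in(s,t)$. For $u<\tau<v$, superadditivity gives
\[
\bw_{1,j}(u,\tau)\le\bw_{1,j}(0,\tau)-\bw_{1,j}(0,u),\qquad\bw_{2,j}(\tau,v)\le\bw_{2,j}(\tau,T)-\bw_{2,j}(v,T).
\]
Under the hypothesis of (iii), for each $j$ one of these two bounded quantities tends to zero as $u\nearrow\tau$ and $v\searrow\tau$. Hence, by \eqref{eq:H2} and \eqref{eq:norms},
\begin{equation}\label{eq:local}
\|\delta\Xi_{u,\tau,v}\|_{q,r,s}\longrightarrow0\qquad\text{as }u\nearrow\tau,\ v\searrow\tau.
\end{equation}
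Given $\epsilon>0$, use (ii) to choose $\cQ$ such that $\|\delta\cI_{s,t}-S(\cQ')\|_{q,r,s}<\epsilon$ for all $\cQ'\supseteq\cQ$. Once $|\cP|$ is less than the length of every interval of $\cQ$, the points $\tau\in\cQ\setminus\cP$ lie in the interiors of distinct intervals $[u_\tau,v_\tau]\in\cP$, and
\[
S(\cP)-S(\cP\cup\cQ)=\sum_{\tau\in\cQ\setminus\cP}\delta\Xi_{u_\tau,\tau,v_\tau}.
\]
Since $\cQ$ is a fixed finite set, this tends to zero in $L^{q,r}_s$ as $|\cP|\to0$, by \eqref{eq:local}. Therefore $\limsup_{|\cP|\to0}\|\delta\cI_{s,t}-S(\cP)\|_{q,r,s}\le\epsilon$, which proves (iii).
\end{proof}

\appendix

\section{Proof of Theorem~\ref{thm:uniform}}\label{sec:uniform}

Here $\lesssim$ hides constants depending only on $q,N,M,K,\alpha,\beta,\gamma$. For an almost surely c\`adl\`ag process $Y$, let $Y^*=\sup_{x\in[0,T]}|Y_x|$. We say that $Y$ \emph{lives on} $[u,v]$ if it vanishes on $[0,u]$, is constant on $[v,T]$, and $Y_T\in L^q$ is $\cF_v$-measurable.

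\begin{lemma}\label{lem:sup}
If $Y^1,\dots,Y^\ell$ live on intervals $[u_k,v_k]$ as in Lemma~\ref{lem:BDG}, then
\[
\Big\|\Big(\sum_kY^k\Big)^{*}\Big\|_{q,r,s}\le\sum_k\|\E_{u_k}Y^k_T\|_{L^r}+2c\Big(\sum_k\|Y^k_T\|_{q,r,u_k}^2\Big)^{1/2}+\Big(\sum_k\|(Y^k)^*\|_{q,r,u_k}^q\Big)^{1/q}.
\]
\end{lemma}

\begin{proof}
At any time $x$, the sum $\sum_kY^k_x$ consists of a partial sum $\sum_{k\le m}Y^k_T$ and at most one further non-zero term. Hence
\[
\Big(\sum_kY^k\Big)^*\le\max_{m\le\ell}\Big|\sum_{k\le m}Y^k_T\Big|+\Big(\sum_k\big((Y^k)^*\big)^q\Big)^{1/q}.
\]
Apply Lemma~\ref{lem:BDG} to the first term. For the second, use the triangle inequality in $L^{1,r/q}_s$ and then \eqref{eq:norms}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
\emph{Step 1. (Maximal inequality)}
Run the deletion procedure of Lemma~\ref{lem:max} with the $K$ pairs $(\hw_{1,m},\hw_{2,m})$ added, so that now $L=2(N+M+K)$. In one round,
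\[
S_x(\cP')-S_x(\cP)=\sum_{k\in\Lambda}Y^k_x,\qquad Y^k_x:=\delta\Xi_{t_{k-1}\wedge x,\,t_k\wedge x,\,t_{k+1}\wedge x}.
\]
The process $Y^k$ lives on $[t_{k-1},t_{k+1}]$, vanishes up to time $t_k$, and has $Y^k_T=Z_k$. By \eqref{eq:H3} and Lemma~\ref{lem:select}, we have $\|(Y^k)^*\|_{q,r,t_{k-1}}\le(L/\ell)^\gamma D(s,t)$. Lemma~\ref{lem:sup} now gives
\[
\big\|\big(S_\cdot(\cP')-S_\cdot(\cP)\big)^*\big\|_{q,r,s}\lesssim\ell^{1-\alpha}A(s,t)+\ell^{1/2-\beta}B(s,t)+\ell^{1/q-\gamma}D(s,t).
\]
Summing over the rounds with \eqref{eq:geometric}, we find for every partition $\cP$ of $[s,t]$ that
\begin{equation}\label{eq:supmax}
\big\|\big(S_\cdot(\cP)-S_\cdot(\{s,t\})\big)^*\big\|_{q,r,s}\lesssim(A+B+D)(s,t).
\end{equation}

\emph{Step 2. (Cauchy estimate)}
Let $\cP\subseteq\cP'$ be partitions of $[0,T]$. For $[u,v]\in\cP$, the process $S_\cdot(\cP'\cap[u,v])-S_\cdot(\{u,v\})$ lives on $[u,v]$. Apply Lemma~\ref{lem:sup} to these processes, with the bounds from Lemma~\ref{lem:max} and \eqref{eq:supmax}. Since $\ell^p$ norms decrease in $p$, this yields
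\begin{equation}\label{eq:supcauchy}
\big\|\big(S_\cdot(\cP')-S_\cdot(\cP)\big)^*\big\|_{q,r,0}\lesssim\widehat\cE(\cP):=\cE(\cP)+\Big(\sum_{[u,v]\in\cP}D(u,v)^q\Big)^{1/q}.
\end{equation}
As $q\gamma>1$, Lemma~\ref{lem:fine} and \eqref{eq:fine} show that $\widehat\cE(\cP)\to0$ in the RRS sense.

\emph{Step 3. (The c\`adl\`ag version)}
Let $\cP^0=\{0,T\}$ and $\Gamma=\widehat\cE(\cP^0)=(A+B+D)(0,T)$. Choose nested partitions $\cP^h$ with $|\cP^h|\le2^{-h}T$ and $\widehat\cE(\cP^h)\le2^{-h}\Gamma$. This is possible even if $\Gamma=0$, because $A,B,D$ are monotone under inclusion of intervals and then vanish identically. By \eqref{eq:supcauchy},
\[
\big\|\big(S_\cdot(\cP^{h+1})-S_\cdot(\cP^h)\big)^*\big\|_{q,r,0}\lesssim2^{-h}\Gamma.
\]
These suprema are thus summable in $L^q$, and hence almost surely. So, outside a null set, $S_\cdot(\cP^h)$ converges uniformly to a c\`adl\`ag process $\widetilde\cI$. We set $\widetilde\cI=0$ on the null set, and $\widetilde\cI$ is adapted because the filtration is complete. Summing the tail of the series gives the stated estimate.

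Finally, fix $x>0$. Then $S_x(\cP^h)$ is the Riemann sum along the partition $\cQ^h=(\cP^h\cap[0,x])\cup\{x\}$ of $[0,x]$, and $\cE(\cQ^h)\le\cE(\cP^h)\to0$ by monotonicity. By \eqref{eq:rate}, $S_x(\cP^h)\to\cI_x$ in probability, so $\widetilde\cI_x=\cI_x$ almost surely.
\end{proof}

\end{document}
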